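# The generalized multi-channel Kondo model: exact solution of the fusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the thermodynamic Bethe Ansatz equations of the $SU(N)$ Kondo model with $f$ channels, for every rectangular impurity and in an arbitrary magnetic field. We prove that they have a unique solution, and that the impurity partition functions are Wronskians of one linear differential equation of order $N$. For overscreened impurities, this gives closed formulae for the low-temperature coefficients that the fusion equations had left undetermined.

## 1. Introduction and basic equations

The Kondo model [1] was diagonalized by the Bethe Ansatz in 1980 [2], and its multi-channel version soon afterwards [3]. Zinn-Justin and Andrei [4] treated $SU(N)$ spin, $f$ channels, and an impurity whose Young tableau has $r$ rows and $j$ columns. They reduced the thermodynamic Bethe Ansatz (T.B.A.) to fusion equations for the impurity partition functions:

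$$\chi^r_j(\zeta+\tfrac{i\pi}N)\,\chi^r_j(\zeta-\tfrac{i\pi}N)=\chi^{r+1}_j\chi^{r-1}_j+\chi^r_{j+1}\chi^r_{j-1}\,e^{-2\delta_{jf}\sin(\pi r/N)e^\zeta},\tag{1.1}$$

where $\zeta=\log(T_0/T)$ and $T_0$ is the Kondo scale. The limits $\zeta\to\pm\infty$ gave them the fixed points and the exponents, but not the coefficients of the corrections for an overscreened impurity. The crossover was studied numerically in [5]. Conformal field theory [6–8] gives ratios of these coefficients but does not relate them to $T_0$.

In this paper we solve (1.1) at all temperatures by means of the equation

$$\prod_{a=1}^N(\mu_a-\partial_x)\,\psi=e^{Nt}\,x^fe^{Nx}\,\psi,\qquad \mu_a=\frac{iNB^a}{2\pi T},\qquad e^t=\frac{T_0}{\Gamma(1+f/N)\,T},\tag{1.2}$$

where $B^a$ are the eigenvalues of the magnetic field.

This is an instance of the ODE/IM correspondence [9,10], and two special cases have been proposed before. Bazhanov, Lukyanov and Tsvelik [11] gave (1.2) for one channel and one-column impurities, with an outline of a derivation. Gaiotto, Lee and Wu [12] conjectured it for $N=2$; see also Lukyanov [13]. The sequel [14] discusses higher rank operators and leaves the corresponding Kondo problem to future work.

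Equation (1.2) is the natural common extension of these proposals, and it is standard that Wronskians obey fusion equations [10]. The difficulty is that (1.1) has many solutions. To identify the thermodynamic one, one must show that the Wronskians have no zeros in a strip, which is usually assumed [10]. We prove this for all $N$, $f$, $r$, $j$ and $B$. We then obtain the overscreened coefficients, for which we know of no earlier formula at general $N$.

We first establish a comparison principle for the T.B.A. (section 2) and construct the Wronskians (section 3). Zeros can only make a Wronskian smaller than the T.B.A. solution, and the central charge sum rule shows that it cannot be smaller (section 4). Section 5 treats low temperatures, and the estimates are collected in the appendices. The T.B.A. equations of [4] are our starting point. We do not revisit their derivation from the Hamiltonian, which uses the string hypothesis.

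**1.1. The integral equations.** Let $N\ge2$, $f\geq1$, and

$$\nu=\frac fN,\quad n=N+f,\quad\theta=\frac\pi n,\quad\tau=\frac{2N}n,\quad\omega=e^{2\pi i/N},\quad\lambda_r=\frac{\sin(\pi r/N)}{\sin(\pi/N)}.$$

Put $\beta_a=-B^a/T$, with $\sum_a\beta_a=0$ and $\beta_1\ge\dots\ge\beta_N$, and let $h_r=\beta_1+\dots+\beta_r$. We keep $\beta$ fixed when $\zeta$ varies.

Let $X^r_j(\beta)$ be the character of $\mathrm{diag}(e^{\beta_a})$ in the representation $r\times j$. It solves (1.1) without the exponential factor, and $0\le\log X^r_j-jh_r\le C\log(j+1)$. The quantum dimension of this representation is

$$d^r_j=\prod_{a\le r<b}\frac{\sin(b-a+j)\theta}{\sin(b-a)\theta},\qquad j\le f .$$

The impurity free energy is $-Tu^r_j$, where $u^r_j=\log\chi^r_j$. Set $u^0_j=u^N_j=u^r_0=0$, $(Vu)^r_j=u^{r+1}_j+u^{r-1}_j$ and $(Hu)^r_j=u^r_{j+1}+u^r_{j-1}$. The T.B.A. equations are

$$u=s\star\mathcal F[u],\qquad \mathcal F[u]^r_j=\log\Big(e^{(Vu)^r_j}+e^{(Hu)^r_j-2\delta_{jf}\sin(\pi r/N)e^\zeta}\Big),\qquad s(\zeta)=\frac N{4\pi\cosh(N\zeta/2)}.\tag{1.3}$$

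The field enters through the usual condition at large $j$:

$$\text{each }u^r_j\text{ is bounded on }\mathbb R,\qquad\lim_{j\to\infty}\ \sup_\zeta|u^r_j/j-h_r|=0.\tag{1.4}$$

The functions $\eta^r_j$ of [4] are given by $\log(1+\eta)=\mathcal F[u]-Vu$.

**1.2. Results.** Let $\log p=t+x+\nu\log x$ and $w=\int_0^xp\,dx$. Let $\psi(x;t)$ be the solution of (1.2) with

$$\psi\sim N^{-1/2}p^{-(N-1)/2}e^{-w}\qquad(p\to+\infty),$$

and put $\psi_k=\psi(x;t+2\pi ik/N)$.

Let $K^r_j$ consist of two blocks of numbers with unit spacing: $N-r$ numbers centred at $-(2j+N)/4$, and $r$ numbers centred at $(2j+N)/4$. Define

$$Z^r_j(t)=i^{N(N-1)/2}\;\mathrm{Wr}\,[\psi_k]_{k\in K^r_j},\tag{1.5}$$

with the indices in increasing order.

**Theorem 1.** *Equations (1.3)–(1.4) have exactly one solution. It is*

$$\chi^r_j(\zeta)=Z^r_j\big(\zeta-\log\Gamma(1+\nu)\big)\,\exp\Big(2\lambda_r\sin\frac{\pi(j-f)_+}{N}\;e^\zeta\Big),\tag{1.6}$$

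*where $(j-f)_+=\max(j-f,0)$. Each $\chi^r_j$ is entire and has no zero in $|\mathrm{Im}\,\zeta|\le\pi/N$.*

To state the second result, define

$$\mathcal E=\frac{\pi}{12}\frac{f(N^2-1)}{n}+\frac f{4\pi}\sum_a\beta_a^2,\qquad \kappa=\frac{2\pi^2N(N^2-1)}{(f+2N)(f+3N)},$$

$$S^r_j=\sin r\theta\,\sin(N-r)\theta\,\sin j\theta\,\sin(j+N)\theta,$$

$$\mathcal A=\frac{N^2\,n^{\tau-2}\,\Gamma(1+\nu)^\tau}{2\pi^3\sin\theta}\;\frac{\Gamma(\frac{N-1}n)\,\Gamma(\frac Nn)\,\Gamma(\frac{N+1}n)\,\Gamma(1-\tau)}{\Gamma(\frac fn)} .$$

**Theorem 2.** *Let $j<f$ and $T/T_0\to0$. Then $\log(\chi^r_j/d^r_j)$ equals*

$$\mathcal A\,S^r_j\Big(\kappa+\sum_a\beta_a^2\Big)\Big(\frac T{T_0}\Big)^\tau+o\big((T/T_0)^\tau\big)\qquad(f>N),$$

$$\frac{\lambda_r\mathcal E}{2\pi}\sin\frac{\pi j}N\;\frac T{T_0}\log\frac{T_0}T+O(T/T_0)\qquad(f=N),$$

$$\lambda_r\mathcal E\,\frac{\sin(\pi j/N)}{\sin(\pi f/N)}\,\frac T{T_0}+\mathcal A\,S^r_j\Big(\kappa+\sum_a\beta_a^2\Big)\Big(\frac T{T_0}\Big)^\tau+o\big((T/T_0)^\tau\big)\qquad(f<N).$$

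*These expansions may be differentiated with respect to $\zeta$ and $\beta$.*

The exponent $\tau$ and the factor $S^r_j$ were found in [4] by linearizing (1.1).

## 2. The T.B.A. equations

**2.1. Comparison principle.** Existence and uniqueness for finite systems are studied in [15], and a uniqueness argument related to the following one is used for the Heisenberg chain in [16].

Suppose that $\tilde u\le s\star\mathcal F[\tilde u]$ and $u\ge s\star\mathcal F[u]$ for $j<J$. We assume that $u$ is bounded and that $\tilde u$ is bounded above; $\tilde u$ may take the value $-\infty$. Put $D^r_j=\sup_\zeta(\tilde u^r_j-u^r_j)_+$. The map $\mathcal F$ is increasing and $\int s=\frac12$, so

$$2D\le\max(VD,HD)\qquad(1\le r<N,\ 1\le j<J).$$

For any $m$ and any $\epsilon>0$, the array $D^r_j-mj+\epsilon(r^2+j^2)$ satisfies this inequality strictly. Its maximum therefore lies on the boundary of the rectangle. Taking $m=\max_qD^q_J/J$ and $\epsilon\to0$ gives

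$$D^r_j\le\frac jJ\max_qD^q_J.\tag{2.1}$$

Letting $J\to\infty$ shows that (1.3)–(1.4) has at most one solution, and that this solution increases with the $h_r$. The same argument applies to the constant equations obtained at $\zeta=\pm\infty$.

**2.2. Existence.** The constants $\log X^r_j$ form a supersolution of (1.3), and the constants $(j-f)_+h_r$ form a subsolution.

Fix $u_J=\log X_J$ and iterate (1.3) for $j<J$, starting from $\log X$. The iterates decrease, stay above the subsolution, and are non-increasing in $\zeta$. They converge to a solution $u^{(J)}$ of the truncated system. By (2.1), $u^{(J)}$ decreases with $J$. Its limit $u$ solves (1.3), and

$$(j-f)_+h_r\le u^r_j\le\log X^r_j .$$

This gives (1.4).

**2.3. The sum rule.** In appendix B we prove

$$\limsup_{\zeta\to+\infty}\,e^\zeta u^r_f(\zeta)\le\lambda_r\mathcal E.\tag{2.2}$$

This is a rigorous form of the part of the free energy computation of [4] that we need.

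## 3. The differential equation

**3.1. Subdominant solutions.** Put $\Psi_1=\psi$ and $\Psi_{a+1}=(\mu_a-\partial_x)\Psi_a$. Let $M=\mathrm{diag}(\mu_a)$ and $\rho=\mathrm{diag}(a-\frac{N+1}2)$. With $\Psi=p^\rho\Phi$, equation (1.2) becomes

$$\partial_x\Phi=(-p\Lambda+R)\Phi,\qquad\Lambda=\sum_{a<N}E_{a,a+1}+E_{N,1},\qquad R=M-\Big(1+\frac\nu x\Big)\rho,\tag{3.1}$$

where the $E_{a,b}$ are matrix units. Let $v_k=N^{-1/2}(\omega^{k\rho_a})_a$.

Appendix A.1 shows that there is a unique solution such that, for each $\delta>0$,

$$\Psi=e^{-w}p^\rho\,(v_0+o(1))\qquad\text{as }\mathrm{Re}\,x\to+\infty,\quad|\mathrm{Im}\log p|\le\pi-\delta.\tag{3.2}$$

It is entire in $x$, $t$ and $\mu$. The shift $t\to t+2\pi ik/N$ multiplies $p$ and $w$ by $\omega^k$. Therefore, for small $|\mathrm{Im}\log p|$, and up to $|\mathrm{Im}\log p|\le\pi/N$ when $r<N$,

$$W_r(x;t):=\bigwedge_{k=-(r-1)/2}^{(r-1)/2}\Psi(x;t+\tfrac{2\pi ik}N)=e^{-\lambda_rw}p^\rho(\Omega_r+o(1)),\qquad\Omega_r=\bigwedge_kv_k.\tag{3.3}$$

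In particular, $W_N$ is the constant $\det(v_k)=i^{N(N-1)/2}$.

**3.2. Fusion equations.** With $c_j=\frac\pi2+\frac{\pi j}N$, definition (1.5) reads

$$Z^r_j(t)=i^{-N(N-1)/2}\,W_{N-r}(x;t-ic_j)\wedge W_r(x;t+ic_j).\tag{3.4}$$

Hence $Z^0_j=Z^N_j=Z^r_0=1$.

Take the indices $\{m+1,\dots,m+N-r+1\}$ and $\{m+N-r+j+1,\dots,m+N+j+1\}$. Apply the three-term Plücker relation to the four end points of these two blocks, keeping the other $N-2$ columns fixed. This gives

$$Z^r_j(t+\tfrac{i\pi}N)\,Z^r_j(t-\tfrac{i\pi}N)=Z^{r+1}_jZ^{r-1}_j+Z^r_{j+1}Z^r_{j-1}.$$

Let $\tilde\chi$ denote the right side of (1.6), and let $G^r_j$ be the exponent in it. One checks that

$$G(\zeta+\tfrac{i\pi}N)+G(\zeta-\tfrac{i\pi}N)=VG=HG-2\delta_{jf}\sin(\pi r/N)e^\zeta .$$

So $\tilde\chi$ satisfies (1.1).

The $Z^r_j$ are real for real $t$ and $\beta$. Indeed, complex conjugation turns $Z^r_j(t;\mu)$ into a multiple of $Z^{N-r}_j(t;-\mu)$. The Hodge star, followed by $e_a\mapsto(-1)^ae_{N+1-a}$, maps the equation for $W_{N-r}$ with exponents $-\mu$ to the equation for $W_r$ with the exponents $\mu$ in reverse order. By uniqueness (A.1), it maps $W_{N-r}$ to a constant multiple of $W_r$. The order of the $\mu_a$ does not matter in (1.2). Thus $\overline{Z^r_j}=C_rZ^r_j$ with $C_r$ independent of $j$, and the case $j=0$ gives $C_r=1$.

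**3.3. Estimates.** Appendix A proves three facts.

- **(a)** Each $\tilde\chi^r_j$ is bounded in the strip $|\mathrm{Im}\,\zeta|\le\pi/N$.
- **(b)** As $j\to\infty$, $\ \sup_{\zeta\in\mathbb R}\log|\tilde\chi^r_j|\le jh_r+o(j)$.
- **(c)** As $\zeta\to+\infty$, $\ \tilde\chi^r_f=1+\lambda_r\mathcal E\,e^{-\zeta}+o(e^{-\zeta})$.

## 4. Identification with the partition functions

**4.1. An inequality.** Put $\tilde u=\log|\tilde\chi|$. This function is subharmonic, and it is bounded above in the strip by (a). The harmonic measure of each edge of the strip, seen from the real axis, has density $s$. Using (1.1), we find for real $\zeta$

$$\tilde u\le s\star\log\big|\tilde\chi(\cdot+\tfrac{i\pi}N)\,\tilde\chi(\cdot-\tfrac{i\pi}N)\big|\le s\star\mathcal F[\tilde u].\tag{4.1}$$

A zero inside the strip makes the first inequality strict. By (b) and (2.1), $\Delta:=u-\tilde u\ge0$. By (c) and (2.2),

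$$\Delta^r_f=o(e^{-\zeta})\qquad(\zeta\to+\infty).\tag{4.2}$$

**4.2. The inequality is an equality.** Suppose that $\Delta\not\equiv0$. We have

$$\Delta\ge s\star(\mathcal F[u]-\mathcal F[\tilde u]),$$

and $\mathcal F$ is strictly increasing in each neighbouring component. Positivity therefore spreads through the diagram, so $\Delta^r_j(\zeta)>0$ for all $r$, $j$ and $\zeta$. We show that this contradicts (4.2).

- *$N=2$.* Here $\Delta^1_f$ is at least the convolution of $s$ with a positive function. Since $s\sim e^{-\zeta}/\pi$, this is at least a positive multiple of $e^{-\zeta}$ for large $\zeta$.

- *$N\ge3$.* By (a) and (c), the second term in $\mathcal F[\tilde u]_f$ is doubly exponentially small at large $\zeta$. Convexity then gives $\mathcal F[u]_f-\mathcal F[\tilde u]_f\ge\varpi\,V\Delta_f$. Here $0\le\varpi(\zeta)\le1$, and $1-\varpi\le C\exp(-e^\zeta/C)$ for $\zeta\ge0$. Put
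$$Y=e^\zeta\sum_r\sin\frac{\pi r}N\,\Delta^r_f,\qquad k=2\cos\frac\pi N\,e^\zeta s .$$
Then $Y\ge k\star(\varpi Y)$ and $k\le Ce^{-\zeta/2}$. Moreover,
$$k\star e^{-\epsilon\zeta}=\frac{\cos(\pi/N)}{\cos(\pi(1+\epsilon)/N)}\,e^{-\epsilon\zeta}\qquad(|\epsilon|\le\tfrac14).\tag{4.3}$$
Let $Y_0=(1+e^{-\zeta/4})\mathbf 1_{\zeta>0}$. The factor in (4.3) equals $1$ for $\epsilon=0$ and exceeds $1$ for $\epsilon=\frac14$. The truncation and the factor $\varpi$ cost only $O(e^{-\zeta/2})$. Hence $k\star(\varpi Y_0)\ge Y_0$ beyond some $\zeta_0$.

  Choose $m>0$ with $mY_0\le Y$ on $\zeta\le\zeta_0$. If $\sup e^{-\zeta/4}(mY_0-Y)$ were positive, (4.3) with $\epsilon=-\frac14$ would make it strictly smaller than itself. So $Y\ge mY_0$ everywhere, against (4.2).

Thus $\Delta=0$, and both inequalities in (4.1) are equalities. The first equality excludes zeros inside the strip, and the second excludes them on its edges.

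The second equality also shows that the two terms on the right of (1.1) have the same sign. Their sum is $|\tilde\chi(\zeta+i\pi/N)|^2$, so both are positive. It follows that $\tilde\chi^r_j>0$ when $r$ or $j$ is even, and that the others have the sign of $\tilde\chi^1_1$.

Finally, $\tilde\chi^1_1$ has a positive limit at $+\infty$. For $f=1$ this is (c). For $f>1$ it follows from section 5.2, which uses only the differential equation. Hence $\tilde\chi=e^u$, and Theorem 1 is proved.

## 5. Calculation of thermodynamic quantities

**5.1. The turning point.** For $j\le f$ and large $t$, the Wronskians are governed by the zero of the potential at $x=0$. Define $y$ by

$$\frac{y^{1+\nu}}{1+\nu}=\int_0^xe^{z}z^\nu dz,\qquad y=x+\frac{x^2}{2+\nu}+\Big(\frac1{2(3+\nu)}-\frac\nu{2(2+\nu)^2}\Big)x^3+\dots$$

Write $x'=dx/dy$ and $\tilde\psi=(x')^{-(N-1)/2}\psi$. This change preserves Wronskians. With $\delta_a=\mu_ax'+\rho_ax''/x'$, equation (1.2) becomes

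$$(\delta_N-\partial_y)\cdots(\delta_1-\partial_y)\tilde\psi\equiv\Big[(-\partial_y)^N+\sum_{m\ge2}U_m(y)(-\partial_y)^{N-m}\Big]\tilde\psi=e^{Nt}y^f\tilde\psi.\tag{5.1}$$

Expanding the product gives

$$U_2=-\tfrac12\sum_a\delta_a^2+\sum_a\rho_a\delta_a'=-\tfrac12x'^2\,\mathrm{tr}M^2+\{x,y\}\,\mathrm{tr}\rho^2 .$$

The Schwarzian derivative $\{x,y\}$ equals $3/((2+\nu)(3+\nu))$ at the origin, and $\mathrm{tr}\rho^2=N(N^2-1)/12$. Hence

$$U_2(0)=\frac{N^2}{8\pi^2}\Big(\kappa+\sum_a\beta_a^2\Big).\tag{5.2}$$

Put $g=e^{-t/(1+\nu)}$ and $\varepsilon=g^2U_2(0)$, so that $g^2=\Gamma(1+\nu)^\tau(T/T_0)^\tau$. Appendix C shows that for $j\le f$ and $\nu\ne1$ one may compute $Z^r_j$, up to $o(g^2)$, by inserting in each column of the Wronskian the expansion

$$(-\partial_y)^m\tilde\psi(0;t)=C_m\,g^{\frac{N-1}2-m}\big[1+\varepsilon Q_m+b\,e^{-t}+o(g^2)\big],\qquad 0\le m<N.\tag{5.3}$$

The constants $C_m\neq0$, $Q_m$ and $b$ do not depend on $t$, and $b=0$ for $\nu>1$. The first two $Q_m$ are

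$$Q_0=-\mathcal D\sin(N-1)\theta,\qquad Q_1=-\mathcal D\sin(N+1)\theta,\tag{5.4}$$

$$\mathcal D=\frac{n^{\tau-2}}\pi\,\frac{\Gamma(\frac{N-1}n)\Gamma(\frac Nn)\Gamma(\frac{N+1}n)\Gamma(1-\tau)}{\Gamma(\frac fn)} .$$

For $\nu=1$, one drops $b$ and replaces $Q_m$ by $\log(1/g)\,\mathrm{Res}_{\nu=1}Q_m$. The error is then $O(g^2)$.

**5.2. The determinant.** In column $k$, the parameter $g$ is multiplied by $q_k=e^{-2ik\theta}$. At leading order $Z^r_j$ is therefore a Vandermonde determinant in the $q_k$. Normalizing by $Z^r_0=1$, we find that it equals $d^r_j$.

The term $\varepsilon Q_m$ raises the exponent of $q_k$ in row $m$ by two. This reproduces row $m-2$ unless $m=0$ or $m=1$. These two cases multiply the determinant by $\frac12(P_1^2+P_2)$ and $-\frac12(P_1^2-P_2)$, where

$$P_l=\sum_{k\in K^r_j}q_k^{\,l}=\frac{e^{-il\phi}\sin lr\theta+e^{il\phi}\sin l(N-r)\theta}{\sin l\theta},\qquad\phi=\Big(j+\frac N2\Big)\theta .$$

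By (5.4), the relative correction is

$$\varepsilon\mathcal D\big(P_1^2\cos N\theta\sin\theta-P_2\sin N\theta\cos\theta\big)=\frac{2\varepsilon\mathcal D\sin r\theta\sin(N-r)\theta}{\sin\theta}\,(\cos N\theta-\cos2\phi)=\frac{4\varepsilon\mathcal D}{\sin\theta}\,S^r_j.\tag{5.5}$$

With (5.2), this is the term of Theorem 2 that contains $\mathcal A$.

The term $b$ contributes $be^{-t}\sum_k\omega^{-k}=-2be^{-t}\lambda_r\sin(\pi j/N)$. For $f<N$ we fix $b$ by taking $j=f$ and comparing with (c). This gives the term linear in $T$.

At $f=N$, the residue of $\mathcal D$ is $1/(N\cos\theta)$. Also $U_2(0)=N\mathcal E/2\pi$, $\ S^r_j=\frac14\sin\frac{\pi r}N\sin\frac{\pi j}N$ and $g=e^{-\zeta/2}$. Then (5.5) gives the logarithmic term.

The estimates of appendix C are uniform for $|\mathrm{Im}\,t|\le\pi/2N$ and bounded complex $\beta$. Cauchy's formula therefore allows differentiation, and Theorem 2 is proved.

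**5.3. Specific heat and susceptibility.** Define the susceptibility $\sigma$ by $F(B)=F(0)-\frac\sigma2\sum_a(B^a)^2+\dots$. Let $C$ be the specific heat at $B=0$. Normalized by the free electron gas, the Wilson ratio is $R_W=\pi^2NT\sigma/3C$. For an overscreened impurity there are three regimes.

- *$f>N$.* We find
$$C\sim\tau(1+\tau)\,\kappa\,\mathcal AS^r_j\Big(\frac T{T_0}\Big)^\tau,\qquad\sigma\sim\frac{2\mathcal AS^r_j}T\Big(\frac T{T_0}\Big)^\tau,\qquad R_W\to\frac{(N+f)^2(2N+f)}{6N(N^2-1)} .$$
The ratio agrees with the conformal field theory value [6,8], which was not used in the derivation.

- *$f=N$.* We find
$$\sigma\sim\frac{N\lambda_r}{4\pi^2T_0}\sin\frac{\pi j}N\,\log\frac{T_0}T,\qquad R_W\to\frac{2N^2}{N^2-1}.$$

- *$f<N$.* We find
$$\sigma\to\frac{f\lambda_r}{2\pi T_0}\,\frac{\sin(\pi j/N)}{\sin(\pi f/N)},\qquad R_W\to\frac{N(N+f)}{N^2-1}.$$
Conformal perturbation theory leaves this ratio dependent on an unknown quotient of couplings [8]. In the scaling limit described by the T.B.A. it takes the Fermi liquid value for every rectangular impurity, as was seen numerically in [5].

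## Appendix A. Estimates along paths

**A.1. Transport.** We adapt the method of Hartman and Wintner [17]. The vector $W_r$ solves the $r$-th exterior power of (3.1), with the corner entry of $\Lambda$ replaced by $(-1)^{r-1}$. On $\bigwedge^r\mathbb C^N$ this $\Lambda$ is normal, and $\Lambda\Omega_r=\lambda_r\Omega_r$. Since $R$ is diagonal and traceless, $\langle\Omega_r,R\,\Omega_r\rangle=0$.

Call a path *admissible* if $|\arg(p\,dx)|$ stays below a constant smaller than $\pi/N$. On such a path, $\mathrm{Re}[(\lambda_r-\Lambda)p\,dx]\ge\gamma|p\,dx|$ on $\Omega_r^\perp$, for some $\gamma>0$.

For a solution $W$, write $e^{\lambda_rw}p^{-\rho}W=\varphi=\varphi_\parallel\Omega_r+\varphi_\perp$. Let $I=\int\|R\|^2|dx|/|p|$. Then

$$d|\varphi|^2\ge\big(2\gamma|p||\varphi_\perp|^2-4\|R\||\varphi||\varphi_\perp|\big)|dx|\ge-\frac{2\|R\|^2}{\gamma|p|}\,|\varphi|^2|dx| .$$

So if $x_1$ precedes $x_2$ on the path,

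$$|\varphi(x_1)|\le e^{I/\gamma}|\varphi(x_2)|.\tag{A.1}$$

If the path runs to infinity and $I<\infty$, a solution with $\varphi\to\Omega_r$ obeys

$$\varphi_\perp(x)=-\int_x^\infty e^{(\Lambda-\lambda_r)(w(x')-w(x))}(R\varphi)_\perp\,dx',\qquad\varphi_\parallel(x)=1-\int_x^\infty\langle\Omega_r,R\varphi_\perp\rangle\,dx'.\tag{A.2}$$

By Young's inequality, the first integral is $O(\sqrt I\sup|\varphi|)$, both uniformly and in $L^2(|p\,dx|)$. The second is then $O(I\sup|\varphi|)$. Thus (A.2) is a contraction on a tail of the path. Its solution exists, is unique, and is holomorphic in the parameters.

For (3.2), take $r=1$ and the paths $p=p(x_0)+\sigma$, $\sigma\ge0$. They are admissible when $\mathrm{Re}\,x_0$ is large, and $I=O(1/|p(x_0)|)$. Any two of them stay at a bounded distance in $w$, while $R/p\to0$. They therefore define the same solution.

**A.2. The paths.** We treat the factor $W_{N-r}(x;t-ic_j)$ of (3.4) in the upper half-plane. The other factor is treated on the mirror paths.

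Write $t-ic_j=\log z-ic$ with $z>0$, and put $\Theta=\mathrm{Im}\,x+\nu\arg x$. A *trajectory* with parameter $c'$ is a curve whose direction is $\alpha=c'-\Theta(x)$. It is admissible if $|c-c'|\le\pi/2N$. With respect to arc length,

$$\dot\alpha=-\sin\alpha-\frac\nu{|x|}\sin(\alpha-\arg x),\qquad(\alpha-\arg x)^{\textstyle\cdot}=-\sin\alpha-\frac{1+\nu}{|x|}\sin(\alpha-\arg x).$$

The region $0<\alpha<\arg x$ is therefore invariant. In it, $\arg x$ decreases and $\mathrm{Im}\,x$ increases while staying below $c'$. Hence $\int\sin\alpha<\infty$, so $\alpha\to0$ and the trajectory tends to $+\infty+ic'$.

We use three kinds of path that enter this region.

1. For $0<c'<\pi(1+\nu)$, we take the trajectory leaving the origin at the angle $c'/(1+\nu)$. Near the origin, $\alpha=\arg x-\mathrm{Im}\,x/(2+\nu)+O(|x|^2)$.
2. For $c'>\pi\nu$, we follow the line $\mathrm{Im}\,x=c'-\pi\nu$ from $-\infty$ up to a point far to the left, and then the trajectory through that point.
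3. For $c'=c_f$, we take the trajectory leaving a point $x_0<0$ vertically.

On each of them, (3.3) identifies the Wronskian factor with the solution of (A.2).

**A.3. Proof of (a).** For $|\mathrm{Im}\,t|\le\pi/N$, one of the values $c'=c_j\pm\pi/2N$ gives an admissible path. We use type 1 for $j<f$ and type 2 for $j\ge f$.

At the infinite ends of these paths, $\log|p|$ grows with slope tending to $1$. So the integral $I$ from $x$ onwards is $O((1+|x|^{-1})/|p|)$ for type 1, and $O(1/|p|)$ for type 2.

Stop at a point where $|p|=1+|x|^{-1}$ for type 1, or $|p|=1$ for type 2. There $\varphi$ is bounded, by (A.1). Also, $w$ differs by $O(1)$ from its value at the start of the path.

For type 1 the starting value is $0$. For type 2 it is $-e^\zeta e^{\mp i(c_j-\pi\nu)}$ on the upper and lower paths respectively. These values produce the factor $\exp(-2\lambda_r\sin\frac{\pi(j-f)}Ne^\zeta)$, which is cancelled in (1.6).

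It remains to transport one factor along the segment joining the two stopping points.

- If $z\to0$, or if $z\to\infty$ with type 2, the segment has bounded length and $p^N$ is bounded on it.
- If $z\to\infty$ with type 1, both points lie at a distance of order $\ell=z^{-1/(1+\nu)}$ from the origin. The system for $\ell^\rho\Psi$ has coefficients $O(1/\ell)$ on the segment.

In each case the transport is bounded. Compact ranges of $z$ are covered by continuity.

**A.4. Proof of (b).** For real $t$ and large $j$, use the curve $\Theta=c_j$, on which $p>0$. It is admissible, because $\arg(p\,dx)=-\arg(1+\nu/x)$ and $\mathrm{Im}\,x\ge c_j-\pi\nu$.

Stop where $p=\epsilon\le1$. Then $I\le C/\epsilon$ and $|w-w(-\infty)|\le C$, uniformly in $j$ and $t$.

The vertical segment from the mirror point to this point has length at most $2c_j$, and $|p|\le\epsilon$ on it. Along this segment, $\epsilon^{-\rho}W_r$ evolves with the generator $iM+O(\epsilon)$. The largest eigenvalue of $iM$ on $\bigwedge^r\mathbb C^N$ is $Nh_r/2\pi$. Hence

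$$\log|\tilde\chi^r_j|\le(j+N/2)(h_r+C\epsilon)+C/\epsilon .$$

Since $\epsilon$ is arbitrary, (b) follows.

**A.5. Proof of (c).** Take $t$ real and use the path of type 3 and its mirror. By (A.2), $\varphi_\perp=O(1/|p|)$, and $p\varphi_\perp\to(\Lambda-\lambda_r)^{-1}R\,\Omega_r$ pointwise as $z\to\infty$. We have

$$\langle\Omega_r,R(\Lambda-\lambda_r)^{-1}R\,\Omega_r\rangle=\sum_{k}\sum_{k'\ne k}\frac{\langle v_k,Rv_{k'}\rangle\langle v_{k'},Rv_k\rangle}{\omega^{k'}-\omega^k}=-\frac{\lambda_r}{2N}\,\mathrm{tr}R^2 .$$

Here $k$ runs over the factors of $\Omega_r$, and $k'$ over all indices modulo $N$. The terms in which both indices occur in $\Omega_r$ cancel in pairs. The last step uses $(\omega^m-1)^{-1}+(\omega^{-m}-1)^{-1}=-1$. By dominated convergence,

$$\varphi_\parallel(x_0)=1+\frac{\lambda_r}{2N}\int_{x_0}^\infty\mathrm{tr}R^2\,\frac{dx}p+o(1/z).$$

At $x_0$ the two values of $w$ are opposite, and $\arg p=\mp\pi/2$. The factors $p^\rho$ then shift the indices of $\Omega_{N-r}$ and $\Omega_r$ into $N$ consecutive ones. So $Z^r_f$ is the product of the two $\varphi_\parallel$, up to $O(z^{-2})$.

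With $y=-x$, the two integrals join into a Hankel contour:

$$Z^r_f-1\sim-\frac{\pi\lambda_r}{Nz}\oint\frac{dy}{2\pi i}\,e^yy^{-\nu}\,\mathrm{tr}\Big(M-\big(1-\tfrac\nu y\big)\rho\Big)^2=\frac{\pi\nu\lambda_r}{Nz\,\Gamma(1+\nu)}\Big(\frac{\mathrm{tr}\rho^2}{1+\nu}-\mathrm{tr}M^2\Big).$$

This equals $\lambda_r\mathcal Ee^{-\zeta}$.

## Appendix B. The dilogarithm sum

We prove (2.2). Since $u$ increases with the $h_r$ and $\mathcal E$ is continuous, we may assume $\beta_1>\dots>\beta_N$. Since $u\le u^{(J)}$, it suffices to study $u^{(J)}$ for large $J$.

For $u^{(J)}$, put $L=\log(1+\eta)$. Then $u^{(J)}=\hat G\star L$, with $\hat G=\sum_{m\ge0}s^{\star(m+1)}V^m$. On the eigenvector $\sin(\pi kr/N)$ of $V$, this kernel equals

$$\frac{N\sinh(N-k)\zeta}{2\pi\sin(\pi k/N)\sinh N\zeta}.$$

The mode $k=1$ dominates at large $\zeta$, so

$$\lim_{\zeta\to\infty}e^\zeta(u^{(J)})^r_f=\frac{\lambda_rE_J}{2\pi},\qquad E_J=2\sum_q\sin\frac{\pi q}N\int e^\zeta L^q_f\,d\zeta .$$

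The functions $u^{(J)}$ are smooth, bounded and monotone, so $L$ has bounded variation. We have

$$\log\eta=\mathcal K\star L+\delta_{j,J-1}\log X^r_J-2\delta_{jf}\sin(\pi r/N)e^\zeta ,$$

where $\mathcal K=(H-V)\hat G$ is restricted to $j<J$. This kernel is even, symmetric and integrable. Fubini's theorem gives

$$\int L\cdot(\mathcal K\star L)'=\tfrac12\big[L\cdot\mathcal K\star L\big]_{-\infty}^{+\infty}.$$

Also $\int L\,d\log\eta=[-\mathrm{Li}_2(-\eta)]$. In terms of the Rogers dilogarithm $\mathcal L$, these identities combine into

$$E_J=\sum_{r,\ j<J}\Big[\mathcal L\Big(\frac1{1+\eta^r_j}\Big)\Big]^{+\infty}_{-\infty}-\frac12\sum_r\log X^r_J\;\big[L^r_{J-1}\big]^{+\infty}_{-\infty}.\tag{B.1}$$

Weyl's formula gives $\log X^r_j=jh_r+a_r(\beta)+O(e^{-j/C})$ for some smooth $a_r$. This holds uniformly near $\beta$, together with derivatives. So for large $J$ there is a $\beta'$ with $X_{J-f}(\beta')=X_J(\beta)$, and

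$$h'=h+fh/J+O(J^{-2}).$$

By uniqueness for the constant equations, the limits of $e^{u^{(J)}}$ are as follows. At $-\infty$ the limit is $X_j(\beta)$. At $+\infty$ it is $d_j$ for $j\le f$, and $X_{j-f}(\beta')$ for $j\ge f$.

For these characters, $1/(1+\eta_j)$ decays exponentially in $j$. In the first sum of (B.1), the terms with $j>f$ at $+\infty$ therefore cancel all the terms at $-\infty$ as $J\to\infty$. What remains is Kirillov's identity [18]:

$$\sum_{j=1}^f\sum_{r=1}^{N-1}\mathcal L\Big(\frac{d^{r+1}_jd^{r-1}_j}{(d^r_j)^2}\Big)=\frac{\pi^2}6\,\frac{f(N^2-1)}{N+f}.$$

In the last term of (B.1), $[L_{J-1}]^{+\infty}_{-\infty}=-(2-V)(h'-h)+O(e^{-J/C})$. This term therefore tends to $\frac f2\,h\cdot(2-V)h=\frac f2\sum_a\beta_a^2$.

Thus $E_J\to2\pi\mathcal E$, which proves (2.2).

## Appendix C. Perturbation at the turning point

**C.1. Form of the expansion.** The trajectories of type 1, their mirrors and the positive axis continue $x(y)$ holomorphically to $|\arg y|<\pi$. In closed subsectors, $x'\sim(1+\nu)/y$ at infinity. By Cauchy's formula, $U_m=O((1+|y|)^{-m})$.

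Let $|\mathrm{Im}\,t|$ stay below a constant smaller than $\pi(1+\nu)$, and put $y=g\xi$ with $\xi\ge0$. Then (5.1) is the model equation $(-\partial_\xi)^N\psi=\xi^f\psi$, perturbed by the terms $g^mU_m(g\xi)(-\partial_\xi)^{N-m}$.

Consider the corresponding system for $W_r$, in the frame $(1+\xi)^{\nu\rho}$. The normalized backward propagator of the model is bounded, by (A.1). The $m$-th perturbation has size

$$O\big(|g|^m(1+|g|\xi)^{-m}(1+\xi)^{-(m-1)\nu}\big).$$

Its integral is $O(|g|^m+|g|^{(m-1)(1+\nu)})$, up to a logarithm. So the terms with $m\ge3$, and the second order in the term with $m=2$, contribute $o(g^2)$. In the frame of $y$-derivatives, Duhamel's formula gives

$$g^{\rho}\,W_r|_{y=0}=A_r+g^2\int_0^\infty U_2(g\xi)\,\mathcal K_r(\xi)\,d\xi+o(g^2).$$

The vectors $A_r$ and $\mathcal K_r$ depend only on the model equation. Its classical asymptotic expansions [19] give

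$$\mathcal K_r=\xi^{-\nu}\big(\mathcal K_r^\infty+O(\xi^{-1-\nu})\big),$$

with $\mathcal K_r^\infty$ proportional to $A_r$. Put

$$A_r'=\int_0^1\mathcal K_r+\int_1^\infty(\mathcal K_r-\mathcal K^\infty_r\xi^{-\nu})+\frac{\mathcal K_r^\infty}{\nu-1}.$$

The integral in Duhamel's formula then equals

- $U_2(0)A'_r+o(1)$ for $\nu>1$;
- $U_2(0)\mathcal K_r^\infty\log(1/g)+O(1)$ for $\nu=1$;
- $U_2(0)A_r'+g^{\nu-1}\mathcal K_r^\infty\int_0^\infty U_2(y)y^{-\nu}dy+o(1)$ for $\nu<1$.

The last integral does not depend on the direction of the ray, and $g^{1+\nu}=e^{-t}$. For $r=1$ this is (5.3).

For every $r$, the coefficients of the expansion are independent of $\mathrm{Im}\,t$. They can therefore be read off at real $t$, where $W_r$ is a wedge product of solutions that obey (5.3). Since $c_j+\pi/2N<\pi(1+\nu)$ for $j\le f$, the expansions apply to both factors of (3.4). This justifies the rule of section 5.1.

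The model equation makes sense on the half-line for any real $\nu>0$, and in the variable $w$ it depends analytically on $\nu$. So $A'_1$ is analytic in $\nu$, apart from a pole at $\nu=1$ with residue $\mathcal K_1^\infty$. It therefore suffices to compute $Q_0$ and $Q_1$ for $\nu>1$.

**C.2. The coefficients.** Consider $(-\partial_\xi)^N\psi+\varepsilon(-\partial_\xi)^{N-2}\psi=\xi^f\psi$ to first order in $\varepsilon$. The Mellin transform $\hat\psi(\sigma)=\int_0^\infty\xi^{\sigma-1}\psi\,d\xi$ satisfies

$$(\sigma)_N\,\hat\psi(\sigma)+\varepsilon\,(\sigma+2)_{N-2}\,\hat\psi(\sigma+2)=\hat\psi(\sigma+n),$$

where $(\sigma)_N=\sigma(\sigma+1)\cdots(\sigma+N-1)$.

At $\varepsilon=0$ the subdominant solution is a Meijer function, with

$$\hat\psi_0\propto n^{N\sigma/n}\prod_{a=0}^{N-1}\Gamma\Big(\frac{\sigma+a}n\Big).$$

Its residues at $\sigma=-m$ show that $C_m\ne0$. Writing $\hat\psi=\hat\psi_0(1+\varepsilon Q)$, we have $Q_m=Q(-m)$ and

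$$Q(\sigma+n)-Q(\sigma)=\frac{\hat\psi_0(\sigma+2)}{\sigma(\sigma+1)\hat\psi_0(\sigma)}.$$

For $\nu>1$, the relative correction to $\psi$ vanishes as $\xi\to\infty$. Hence $Q\to0$ as $\sigma\to+\infty$, and

$$Q(\sigma)=-n^{\tau-2}\sum_{l\ge0}\frac{\Gamma(l+\frac{\sigma+N}n)\,\Gamma(l+\frac{\sigma+N+1}n)}{\Gamma(l+1+\frac\sigma n)\,\Gamma(l+1+\frac{\sigma+1}n)} .$$

At $\sigma=0$ and $\sigma=-1$, one factor of the denominator is $l!$. Gauss's formula

$$\sum_{l\ge0}\frac{\Gamma(l+a)\Gamma(l+b)}{l!\,\Gamma(l+c)}=\frac{\Gamma(a)\Gamma(b)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$$

and the reflection formula then give (5.4).
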